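\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\A}{{\cal A}}
\newcommand{\Ae}{{\cal A}_e}
\newcommand{\U}{{\cal U}}
\newcommand{\Ue}{{\cal U}_e}
\newcommand{\cP}{{\cal P}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fgz}{{\mathfrak g}_{\overline 0}}
\newcommand{\ot}{\otimes}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ol}{\overline}

\begin{document}

\title{\large\bf A SHORT PROOF OF THE UNIQUENESS OF\\
INTEGRALS ON HOPF SUPERALGEBRAS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The theorem of Scheunert and Zhang that a Hopf superalgebra has, up to a
factor, at most one left integral is proved by a few lines of calculation.
No restriction is placed on the dimension or on the antipode, and neither
the non-graded theorem nor any structure theory is used. Their construction
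of integrals on classical and quantum supergroups is also reproved, with a
necessary and sufficient condition for the result to be non-zero.
\end{abstract}

\section{Introduction}

This note is concerned with the two general theorems in the paper
\cite{SZ} of Scheunert and Zhang. The first says that a left integral on a
Hopf superalgebra is unique up to a factor. The second constructs such an
integral on a supergroup. Our main purpose is to give a direct proof of the
first. We also give a self-contained proof of the second.

In Ref.~\cite{SZ}, and again in Ref.~\cite{MSS}, uniqueness is reduced by
bosonization to Sullivan's theorem on ordinary Hopf algebras \cite{Sul},
which is where the difficulty lies. Several proofs of Sullivan's theorem are
known. One group of them rests on the theory of rational modules and
injective comodules, or on categorical methods (for example, see
Refs.~\cite{Ste,BDGN,HH}). Another imitates the classical proof of the
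uniqueness of Haar measure by Fubini's theorem. Van Daele \cite{VD1} carried
this out under the assumption that the antipode is bijective. According to
the account in Ref.~\cite{IR}, Raianu \cite{Rai} avoided that assumption by
modifying the calculation and working with a specially chosen integral.
Iovanov and Raianu \cite{IR} instead deduce bijectivity from the fundamental
theorem of Hopf modules, applied to the rational part of the dual, and then
repeat Van Daele's calculation.

The work closest to ours is the shorter argument sketched by Van Daele in
Proposition~1.5 of Ref.~\cite{VD2}, again for a bijective antipode and without
a gradation. He shows that an integral is faithful, derives a Fubini formula,
and combines the two to obtain the modular element and then uniqueness.
Lemma~\ref{fubini} below is the graded form of his formula, and the way in
which we insert the antipode in equation (\ref{end}) is the device by which
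he proves faithfulness. What we add is that the formula needs no hypothesis
on the antipode, and that applying it to the right translates of an integral
gives uniqueness in one line. The bijectivity of the antipode, the
faithfulness theorem, the modular element and the bosonization can then all
be omitted.

Section 2 contains the proof of uniqueness. Section 3 treats the
construction of integrals, for the classical and the quantum case together.
A few comments are made in Section 4.

Our conventions are as follows. The base field is arbitrary. The degree of a
homogeneous element or linear form $x$ is written $[x]\in{\mathbb Z}_2$. The
structure maps $\Delta$, $\ve$, $S$ of a Hopf superalgebra are even, and we
write $\Delta(a)=\sum a_{(1)}\ot a_{(2)}$ with homogeneous factors. Apart from
(co)associativity and the axioms for unit, counit and antipode, Section 2
uses only the standard rules
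\begin{align}
 \Delta(ab) &= \sum (-1)^{[a_{(2)}][b_{(1)}]}\,
               a_{(1)}b_{(1)}\ot a_{(2)}b_{(2)}\,, \label{mult}\\
 \Delta(Sa) &= \sum (-1)^{[a_{(1)}][a_{(2)}]}\,
               Sa_{(2)}\ot Sa_{(1)}\,. \label{anti}
\end{align}

\section{Integrals on Hopf superalgebras}

A linear form $\vp$ on a Hopf superalgebra $\A$ is called a left integral if
\begin{equation}
 \sum a_{(1)}\,\vp(a_{(2)}) \,=\, \vp(a)\,1\,,
 \qquad \forall\; a\in\A\,. \label{left}
\end{equation}
Comparing degrees, one sees that this holds for $\vp$ exactly when it holds
for both homogeneous components of $\vp$. For homogeneous $\vp$, the sign rule
would put a factor $(-1)^{[\vp][a_{(1)}]}$ into the sum. This gives the same
notion: as $1$ is even, both versions require the terms with $a_{(1)}$ odd to
add up to zero.

\begin{lemma}\label{fubini}
Let $\vp$ and $\psi$ be left integrals on $\A$ and let $a,b\in\A$, with $\psi$
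and $a$ homogeneous. Then
\[ \sum \psi(b_{(1)})\,\vp(a\,b_{(2)})
   \,=\, (-1)^{[a][\psi]}\,\psi(Sa)\,\vp(b)\,. \]
\end{lemma}

{\em Proof}: Apply the signed version of (\ref{left}) to $\psi$ and $Sa$.
Only terms with $[a_{(1)}]=[\psi]$ contribute, so the sign cancels the one in
(\ref{anti}), and we get $\psi(Sa)\,1=\sum\psi(Sa_{(1)})\,Sa_{(2)}$. Using
this for $a_{(1)}$ in place of $a$ gives
\begin{equation}
 \sum\psi(Sa_{(1)})\,a_{(2)}
 \,=\, \sum\psi(Sa_{(1)})\,S(a_{(2)})\,a_{(3)}
 \,=\, \psi(Sa)\,1\,. \label{right}
\end{equation}
Therefore
\begin{align*}
 \psi(Sa)\,\vp(b)
 &= \sum \psi(Sa_{(1)})\,\vp(a_{(2)}b) \\
 &= \sum (-1)^{[a_{(3)}][b_{(1)}]}\,
      \psi\bigl(S(a_{(1)})\,a_{(2)}b_{(1)}\bigr)\,\vp(a_{(3)}b_{(2)}) \\
 &= \sum (-1)^{[a][b_{(1)}]}\,\psi(b_{(1)})\,\vp(a\,b_{(2)})\,.
\end{align*}
The first step is (\ref{right}). The second expands $\vp(a_{(2)}b)\,1$ by
(\ref{left}) and (\ref{mult}) inside the argument of $\psi$. The third uses
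$\sum S(a_{(1)})a_{(2)}\ot a_{(3)}=1\ot a$. Since $[b_{(1)}]=[\psi]$ in every
non-zero term of the last sum, the lemma follows.

\begin{theorem}[Ref.~\cite{SZ}, Theorem 1]\label{unique}
The left integrals on a Hopf superalgebra $\A$ form a vector space of
dimension $0$ or $1$. Each left or right integral on $\A$ is homogeneous.
\end{theorem}

{\em Proof}: Let $\vp\neq0$ and $\psi$ be left integrals. We have to show that
$\vp(b)=0$ implies $\psi(b)=0$.

Choose a basis $(e_i)$ of $\A$, with coordinate forms $e_i^{\ast}$, and define
the right translates $\psi_i(x)=\sum\psi(x_{(1)})\,e_i^{\ast}(x_{(2)})$. For
each $x\in\A$, only finitely many $\psi_i(x)$ are non-zero. The $\psi_i$ are
left integrals, because
\[ \sum x_{(1)}\,\psi_i(x_{(2)})
   \,=\, \sum x_{(1)}\,\psi(x_{(2)})\,e_i^{\ast}(x_{(3)})
   \,=\, \psi_i(x)\,1\,. \]
Now let $\vp(b)=0$, and pick $a\in\A$ with $\vp(a)=1$. Then
\begin{equation}
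 \psi(b) = \sum\psi(b_{(1)})\,\vp\bigl(a\,S(b_{(2)})\,b_{(3)}\bigr)
         = \sum_i\sum\psi_i(b_{(1)})\,\vp\bigl(a\,S(e_i)\,b_{(2)}\bigr)
         = 0\,. \label{end}
\end{equation}
Here we have used the antipode axiom, expanded the middle factor in the basis,
and applied Lemma~\ref{fubini} to the homogeneous components of $\psi_i$ and
of $a\,S(e_i)$. Thus $\psi$ is a multiple of $\vp$.

It follows that the even and the odd component of a left integral are linearly
dependent, so one of them is zero. Right integrals become left integrals when
the product and the coproduct are replaced by their graded opposites. The
proof is complete.

\section{Integrals on classical and quantum supergroups}

Let $\U$ be a Hopf superalgebra and $\Ue$ a purely even Hopf subalgebra. Let
$J$ be the graded left ideal of $\U$ spanned by the elements $xu-\ve(u)x$,
with $x\in\U$ and $u\in\Ue$. The classical case of Ref.~\cite{SZ} is
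$\U=U(\fg)$, $\Ue=U(\fgz)$ for a Lie superalgebra $\fg$, where $J=\U\fgz$.
The quantum case is $\U=U_q(\fg)$, with $\Ue$ generated by the Cartan
generators and the even simple generators.

Let $\A$ be a sub-Hopf-superalgebra of the finite dual $\U^{\circ}$. Its unit
element is the counit $\ve$ of $\U$, and its coproduct is determined by
\begin{equation}
 a(xy) \,=\, (-1)^{[x][y]}\sum a_{(1)}(x)\,a_{(2)}(y) \label{pair}
\end{equation}
for homogeneous $x,y\in\U$. Restriction to $\Ue$ is a Hopf superalgebra map
$\cP$ from $\A$ onto a Hopf subalgebra $\Ae$ of $\Ue^{\circ}$. As in
Ref.~\cite{SZ}, we suppose that a left integral $\int_0$ on $\Ae$ with
$\int_0 1=1$ is given. We define $\nu:\U\to\A^{\ast}$ by
$\nu(x)(a)=(-1)^{[x][a]}a(x)$, and write a dot for the convolution product of
$\A^{\ast}$.

The next theorem contains Theorem~2 of Ref.~\cite{SZ} and its quantum
analogue in Section~4 of that paper.

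\begin{theorem}\label{construct}
Let $z\in\U$ satisfy $xz\in\ve(x)z+J$ for all $x\in\U$. Then
$\int=\nu(z)\cdot\int_0\cP$ is a left integral on $\A$, determined by the coset
$z+J$. It is non-zero if and only if some element of $\A$ vanishes on $J$ but
not at $z$. This is the case whenever $z\notin J$ and $\A$ contains the matrix
elements of the $\U$-module $\U/J$.
\end{theorem}

{\em Proof}: We use the familiar operation of averaging over a subgroup,
\[ a\,\longmapsto\,\ol{a}=\sum a_{(1)}\,{\textstyle\int_0}\cP(a_{(2)})\,. \]
This is an even projection of $\A$ onto the space of those elements of $\A$
which vanish on $J$. Indeed, for $x\in\U$ and $u\in\Ue$, the invariance of
$\int_0$ gives
\[ \ol{a}(xu)
   \,=\, \sum a_{(1)}(x)\,a_{(2)}(u)\,{\textstyle\int_0}\cP(a_{(3)})
   \,=\, \ve(u)\,\ol{a}(x)\,, \]
so $\ol{a}$ vanishes on $J$. If $a$ itself vanishes on $J$, then
$\sum a_{(1)}\ot\cP(a_{(2)})=a\ot1$ by (\ref{pair}), and so $\ol{a}=a$.

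For homogeneous $a$, the definition of $\int$ reads
\[ {\textstyle\int} a \,=\, (-1)^{[a]}\,\ol{a}(z)\,. \]
This shows that $\int$ depends only on $z+J$, and it proves the criterion for
$\int\neq0$. If $z\notin J$, take a linear form $f$ on $\U/J$ with
$f(z+J)\neq0$. The matrix element $x\mapsto f(x(1+J))$ then vanishes on $J$
but not at $z$.

To prove invariance we may take $z$ homogeneous, since its components satisfy
the same hypothesis. Then $\int$ is, up to the sign $(-1)^{[z]}$, the form
$a\mapsto\ol{a}(z)$. From $\Delta(\ol{a})=\sum a_{(1)}\ot\ol{a_{(2)}}$ and
(\ref{pair}) we obtain, for homogeneous $x\in\U$,
\[ \sum a_{(1)}(x)\;\ol{a_{(2)}}(z)
   \,=\, (-1)^{[x][z]}\,\ol{a}(xz) \,=\, \ve(x)\,\ol{a}(z)\,, \]
where the sign disappears because $\ve$ vanishes on odd elements. This is
equation (\ref{left}) evaluated at $x$, and the theorem is proved.

\section{Discussion}

Equation (\ref{right}) is the known fact that $\psi\circ S$ is a right
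integral. The proof in Ref.~\cite{IR}, which follows Ref.~\cite{VD1}, divides
by a value of such a right integral and also makes a substitution involving
$S^{-1}$. This is why it requires the bijectivity of $S$ beforehand. We use
Lemma~\ref{fubini} only when $\vp(b)=0$, so it does not matter whether
$\psi\circ S$ vanishes, and any non-zero left integral can serve as $\vp$.

For the same reason the sign in the lemma plays no part in (\ref{end}). The
proof therefore also covers the colour Hopf algebras mentioned in
Ref.~\cite{SZ}, where the sign is replaced by a value of the commutation
factor. For the trivial gradation it is a proof of Sullivan's theorem.

The original proof of Theorem~\ref{construct} is already short, and the gain
there is more modest. A single projection replaces the auxiliary lemmas and
the calculation in a basis of $\U/J$. The Poincar\'e--Birkhoff--Witt theorem is
not needed, and the condition for $\int\neq0$ becomes necessary as well as
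sufficient. The existence of a non-zero invariant $z+J$ is a separate
question, which was settled for finite-dimensional Lie superalgebras in
Ref.~\cite{SZ2}.

\end{document}
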